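\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\allowdisplaybreaks
\begin{document}

\title{Spin-orbit coupling through 3.5 post-Newtonian order in Einstein-scalar-Gauss-Bonnet gravity within the effective-one-body formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theory-specific tests of General Relativity (GR) with gravitational waves require models that treat the spins of the bodies consistently. The effective-one-body (EOB) inspiral-merger-ringdown model of Einstein-scalar-Gauss-Bonnet (ESGB) gravity borrows its spin couplings from GR. Its spin-orbit sector is of next-to-next-to-leading, or 3.5 post-Newtonian (PN), order, whereas the ESGB corrections to that sector have been computed only to next-to-leading order. In this work, we derive the complete conservative spin-orbit dynamics through 3.5PN order in ESGB and massless scalar-tensor theories. The result holds for any mass ratio, eccentricity and spin orientation, and is not expanded in the scalar charges. We compute directly all terms with two or more scalar exchanges, and show that the remaining ones are fixed by probe limits, by the known GR result, and by a formal binary in which scalar repulsion cancels gravity. We give the gyro-gravitomagnetic factors in the gauge of the \texttt{SEOBNRv5} Hamiltonian, the spin-precession equations, and the spin-orbit binding energy of circular orbits.
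\end{abstract}
\maketitle

\section{Introduction}

Gravitational waves from coalescing black holes (BHs) and neutron stars probe gravity where it is strong and rapidly varying. To turn them into bounds on a given alternative to General Relativity (GR), one needs waveforms computed in that theory. Einstein-scalar-Gauss-Bonnet (ESGB) gravity is a natural target, since its BHs carry scalar charges.

Juli\'e, Pompili and Buonanno~\cite{JPB} built the first inspiral-merger-ringdown model of this theory, within the effective-one-body (EOB) formalism~\cite{BD99}. They added to the \texttt{SEOBNRv5PHM} model~\cite{Khalil,Ramos} the nonspinning Hamiltonian at third post-Newtonian (3PN) order~\cite{Bernard,JB,JBBB,Jain}, as well as corrections to the fluxes and the ringdown. They left the spin couplings and precession equations at their GR values.

The nonspinning dynamics has since been obtained at third post-Minkowskian order~\cite{BJM,ADLW} and compared with numerical scattering simulations~\cite{Swain}. Less is known with spins. The leading-order (LO) spin-orbit coupling of scalar-tensor (ST) theories was studied by Brax et al.~\cite{Brax}. The closest work to ours is that of Almeida and Zhou~\cite{AZ}, who derived the spin-dependent ESGB potential through 3PN order. It contains the spin-orbit coupling at next-to-leading order (NLO, 2.5PN). Spinning bodies with scalar hair were also treated with on-shell~\cite{FM} and multipolar~\cite{Lestingi} methods, and scalar exchange at linear order in spin appears in the Chern-Simons eikonal calculations of Ref.~\cite{Ghosh}. However, \texttt{SEOBNRv5PHM} uses the spin-orbit coupling at next-to-next-to-leading order (NNLO, 3.5PN). This order is known in GR~\cite{HS,Bohe,LS} but, to our knowledge, not in ST or ESGB gravity.

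In this work, we derive it. Our main result is the EOB Hamiltonian~\eqref{Hso} with the coefficients~\eqref{main}. We borrow three ideas from GR: the spin-orbit Hamiltonian can be read from the precession of a gyroscope in the nonspinning binary~\cite{DJS}; the total precession in a scattering process is gauge invariant~\cite{BDhol}; and scattering observables are polynomial in the masses~\cite{VSB,Damour,Antonelli}. At NNLO, probe limits and mass polynomiality leave one function of the scalar couplings undetermined, whose GR counterpart is supplied by self-force data~\cite{Antonelli}. We obtain this function by computing its nonlinear part directly, and its linear part from GR and from binaries in which the net force vanishes.

We proceed as follows. Section~\ref{sec:theory} sets up the theory, and Sec.~\ref{sec:eob} the EOB Hamiltonian. In Sec.~\ref{sec:probe} we solve the two probe limits. We compute the precession on circular orbits in Sec.~\ref{sec:circ}, and on unbound orbits in Sec.~\ref{sec:scat}. Section~\ref{sec:res} contains the results and their checks, and Sec.~\ref{sec:concl} concludes. Appendix~\ref{app:in} lists the published formulas we use, and Appendix~\ref{app:lin} evaluates the integrals. We set $G=c=1$.

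\section{Spinning bodies in Einstein-scalar-Gauss-Bonnet gravity}\label{sec:theory}

\subsection{Action and notations}

In the Einstein frame, and with the conventions of Ref.~\cite{JPB}, the action of two nonspinning bodies $a=A,B$ is
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2(\partial\varphi)^2+\ell_{\rm GB}^2f(\varphi)\mathcal G\right]-\sum_a\int m_a(\varphi)\,ds_a ,
\end{equation}
where $\mathcal G$ is the Gauss-Bonnet scalar. ST theories correspond to $\ell_{\rm GB}=0$. The sensitivities are $\alpha_a=d\ln m_a/d\varphi$, $\beta_a=d\alpha_a/d\varphi$ and $\beta'_a=d\beta_a/d\varphi$. Masses and sensitivities without an argument are evaluated at the asymptotic value $\varphi_0$. Table~\ref{tab} defines the combinations we need. Note that $K$ is the effective gravitational coupling $G_{AB}$ of Ref.~\cite{JPB}. We do not order the masses.

\begin{table}[h]
\begin{ruledtabular}
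\begin{tabular}{ll}
Masses & $M=m_A+m_B$,\quad $X=m_B/M$,\quad $Y=1-X$,\quad $\nu=XY$,\quad $\mu=\nu M$\\
Charges & $q_a=m_a\alpha_a$,\quad $p=\alpha_A\alpha_B$,\quad $K=1+p$,\quad $K_a=1+\alpha_a^2$\\
Higher sensitivities & $s_A=\beta_A\alpha_B^2$,\quad $s_B=\beta_B\alpha_A^2$,\quad $\eta=p\beta_B$\\
& $\lambda=\frac12(X^2\beta'_A\alpha_B^3+Y^2\beta'_B\alpha_A^3)+3\nu p\beta_A\beta_B$\\
Sums and means & $K_+=K_A+K_B$,\quad $\bar K=YK_A+XK_B$,\quad $s_+=s_A+s_B$,\quad $\bar s=Xs_A+Ys_B$
\end{tabular}
\end{ruledtabular}
\caption{Notations. In GR, $K=K_A=K_B=1$ and $s_a=\eta=\lambda=0$.}\label{tab}
\end{table}

Body $a$ follows a geodesic of the conformal metric $m_a^2(\varphi)g_{\mu\nu}$. At linear order in its spin $\bm S_a$, we describe it by the pole-dipole action in that metric. The spin then has constant magnitude, and its direction is Fermi-Walker transported in $g_{\mu\nu}$. This transport law is conformally invariant. We consider the conservative dynamics, defined with time-symmetric propagators, and use dimensional regularization.

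\subsection{Post-Newtonian framework}

Let $r$ be the separation in harmonic coordinates and $\rho=M/r$. We denote by $\psi$ the ratio of the precession frequency of $\bm S_A$ to the orbital frequency. Its LO, NLO and NNLO parts are of orders $\rho$, $\rho^2$ and $\rho^3$.

Three effects enter only at higher order. First, a Gauss-Bonnet vertex has at least three legs, so it contributes $\psi=\mathcal O(\ell_{\rm GB}^2M^2/r^4)$. This is $\mathcal O(\rho^4)$ in the counting $\ell_{\rm GB}\lesssim M$ of Ref.~\cite{JPB}. Second, the first parity-even nonminimal worldline couplings linear in spin are $S^iB_{ij}\partial^j\varphi$ and $\epsilon^{ijk}S_i\partial_j\varphi\,\partial_k\dot\varphi$, with $B_{ij}$ the magnetic Weyl tensor. Their coefficients scale as the squared size of the body, so they also give $\mathcal O(\rho^4)$ for compact objects. Third, the dipolar tail is a relative 3PN effect~\cite{Bernard}. Through NNLO we may therefore set $\ell_{\rm GB}=0$ in the bulk action. The Gauss-Bonnet coupling enters through the values of the sensitivities.

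\section{Effective-one-body Hamiltonian at linear order in the spins}\label{sec:eob}

We write $H_{\rm EOB}=Mh$, with $h=\sqrt{1+2\nu(\gamma-1)}$ and $\gamma=H_{\rm eff}/\mu$. Let $M\hat r$ be the EOB radius, $u=1/\hat r$, and $j=L/(M\mu)$, where $\bm L$ is the canonical orbital angular momentum.\footnote{The variable called $u$ in Ref.~\cite{JPB} is our $Ku$.} Without spins and through 2PN order,
\begin{equation}\label{H0}
\gamma^2=A(u)\left[1+j^2u^2+A(u)\bar D(u)\hat p_r^2\right],
\end{equation}
with $\hat p_r=p_r/\mu$ and the potentials recalled in Appendix~\ref{app:in}.

By rotational and parity invariance, the terms linear in the spins have the form
\begin{equation}\label{Hso}
H_{\rm eff}^{\rm SO}=\frac{u^3}{M^2}\,\bm L\cdot\left(g_A\frac{\bm S_A}{m_A}+g_B\frac{\bm S_B}{m_B}\right).
\end{equation}
It is enough to find $g_A$, since $g_B$ follows by exchanging the bodies. At each order, $g_A$ is a polynomial in $j^2u^2$, $u$ and $\hat p_r^2$. Canonical transformations linear in $\bm L\cdot\bm S_A$ add total time derivatives to $u^3g_A$~\cite{DJSeob}. Up to higher PN orders,
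\begin{equation}
M\frac{d}{dt}\left(\hat p_r^{2k-1}u^n\right)=-n\hat p_r^{2k}u^{n+1}+(2k-1)\hat p_r^{2k-2}u^{n+1}(j^2u^2-Ku).
\end{equation}
We can thus remove $\hat p_r$ recursively and reach the gauge of \texttt{SEOBNRv5}~\cite{Khalil},
\begin{equation}\label{gauge}
g_A=g_{00}+\left(g_{10}\,j^2u^2+g_{01}\,u\right)+\left(g_{20}\,j^4u^4+g_{11}\,j^2u^3+g_{02}\,u^2\right).
\end{equation}

The spin $\bm S_A$ rotates about $\bm L$ by an angle $\Theta$. Hamilton's equations give its rate per unit orbital phase $\phi$,
\begin{equation}\label{rate}
\frac{d\Theta}{d\phi}=\frac{X\gamma u\,g_A}{A(u)} .
\end{equation}
Two gauge-invariant quantities follow: the value $\psi$ of this ratio on a circular orbit of frequency $\Omega$, and the total angle $\Theta(\gamma,j)$ on an unbound orbit. Both can be computed by transporting a gyroscope along body $A$ in the regularized metric of the nonspinning binary~\cite{DJS,BDhol}. The total angle through $1/j^2$ will fix five coefficients of Eq.~\eqref{gauge}, and $\psi$ will fix $g_{02}$.

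\section{Probe limits}\label{sec:probe}

The field of an isolated nonspinning body of mass $M$ and sensitivity $\alpha$ is the Just solution~\cite{DEF}. In harmonic coordinates,
\begin{equation}\label{just}
ds^2=-e^{2\Phi}dt^2+e^{-2\Phi}\left[dr^2+(r^2-c^2)d\Omega_2^2\right],\qquad \frac{d\Phi}{dr}=\frac{M}{r^2-c^2},\qquad \varphi=\varphi_0+\alpha\Phi,
\end{equation}
with $c^2=M^2(1+\alpha^2)$. We work in the optical metric $e^{-2\Phi}ds^2=-dt^2+dl^2+\mathcal R^2d\Omega_2^2$, for which $\mathcal R^2=e^{-4\Phi}(r^2-c^2)$ and $d\mathcal R/dl=(r-2M)/\sqrt{r^2-c^2}$.

In this metric a probe $a$ has the reduced mass function $\mathfrak m=e^\Phi m_a(\varphi)/m_a$, and its local Lorentz factor is $\Gamma=\gamma/\mathfrak m$. In both limits $X\to1$ and $X\to0$,
\begin{equation}
\mathcal K\equiv\frac{d\ln\mathfrak m}{d\Phi}=K-\bar s\rho+\lambda\rho^2+\mathcal O(\rho^3).
\end{equation}
Circular orbits satisfy $d\ln\mathfrak m=(\Gamma^2-1)\,d\ln\mathcal R$, that is, $\Gamma^2=1+\mathcal K\rho/(1-2\rho)$.

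\subsection{Test gyroscope}

Let $X\to1$. Parallel transport in the spatial optical metric contributes $1-d\mathcal R/dl$ to $d\Theta/d\phi$. The velocity turns relative to the parallel frame at the rate $-\mathcal R\,\partial_l\ln\sqrt{\gamma^2-\mathfrak m^2}$ per unit $\phi$. Thomas precession is $1-\Gamma$ times this rate. The sum is
\begin{equation}\label{gyro}
\frac{d\Theta}{d\phi}=1-\frac{1-2\rho+\mathcal K\rho/(\Gamma+1)}{\sqrt{1-K_B\rho^2}}
=\left[2-\frac{K}{\gamma+1}\right]\rho+\left[\frac{s_A}{\gamma+1}+\frac{K^2\gamma}{(\gamma+1)^2}-\frac{K_B}2\right]\rho^2+\cdots .
\end{equation}
On circular orbits the closed form becomes $\psi=1-\Gamma(1-2\rho)/\sqrt{1-K_B\rho^2}$, so that
\begin{equation}\label{psiX1}
\psi=\left(2-\frac K2\right)\rho+\left(\frac{K^2}8+\frac{s_A-K_B}2\right)\rho^2+\left(K_B+\frac{K^2}4-\frac{K^3}{16}-\frac{K(K_B+s_A)}4-\frac\lambda2\right)\rho^3+\cdots .
\end{equation}

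\subsection{Test mass around a spinning body}

Let $X\to0$. A small spin of the central body changes Eq.~\eqref{just} by $d\phi\to d\phi-\omega\,dt$. The equation $R^t{}_\phi=0$ integrates to $d\omega/dr=-6S_Ae^{4\Phi}/(r^2-c^2)^2$, whence
\begin{equation}
\omega=\frac{2S_A}{r^3}\left[1-3\rho+\frac65(4+K_A)\rho^2+\cdots\right].
\end{equation}
The Hamiltonian of the probe changes by $\omega L$, and $\dot\phi=L/(m_B\gamma\mathcal R^2)$. Therefore
\begin{equation}\label{drag}
\frac{d\Theta}{d\phi}=\frac{m_B\gamma\mathcal R^2\omega}{S_A}=2X\gamma\rho\left[1+\rho+\frac{4+K_A}{5}\rho^2+\cdots\right].
\end{equation}
On circular orbits $\gamma=\mathfrak m\Gamma=1-K\rho/2+(K-K^2/8)\rho^2+\cdots$, and
\begin{equation}\label{psiX0}
\psi=X\left[2\rho+(2-K)\rho^2+\left(K-\frac{K^2}4+\frac25(4+K_A)\right)\rho^3+\cdots\right].
\end{equation}

\section{Spin precession on circular orbits}\label{sec:circ}

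We place the bodies on circles of radii $r_A$ and $r_B=r-r_A$, with common frequency $\Omega$, and impose their equations of motion only at the end. We set
\begin{equation}
v_a=\Omega r_a,\qquad v=v_A+v_B,\qquad w=v_Av_B,\qquad\gamma_a=(1-v_a^2)^{-1/2}.
\end{equation}

Iterating the gauge-fixed field equations expresses $\psi$ as a sum of connected tree diagrams. Each has one gyroscope vertex, which couples only to the metric, and $n$ source vertices, each proportional to a mass. NNLO accuracy requires $n\le3$, with relative corrections up to $v^{6-2n}$. Since the bulk action is quadratic in $\varphi$, scalar propagators form unbranched lines that begin and end on sources. A tree has at most $n-1$ such lines, and we sort the diagrams by their number.

\subsection{Diagrams with the maximal number of scalar lines}

If there are $n-1$ scalar lines, they connect all the sources, and a single graviton joins them to the gyroscope. These diagrams sum to the linearized gravitational field of the flat-spacetime system of particles and scalar field. Up to a multiple of $\eta_{\mu\nu}$, which does not affect $\psi$, this field obeys
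\begin{equation}\label{lin}
\Box h_{\mu\nu}=-16\pi\sum_a\tilde m_a\int d\tau_a\,u^a_\mu u^a_\nu\,\delta^4(x-y_a)-4\partial_\mu\varphi\,\partial_\nu\varphi .
\end{equation}
Here $\tilde m_a$ and $\tilde q_a$ are $m_a(\varphi)$ and $dm_a/d\varphi$ at body $a$, and $\varphi-\varphi_0=\varphi_A+\varphi_B$ is the flat-spacetime field of the constant charges $\tilde q_a$. To the accuracy needed, $\varphi_A(y_B)=-\tilde q_A/(r\gamma_A\sqrt{1+w})$, and likewise for $\varphi_B(y_A)$. Solving these two relations gives
\begin{subequations}
\begin{align}
\tilde m_B/m_B&=1-pY\rho\left(1-\tfrac12vv_A\right)+\left[\nu(p^2+s_A)+\tfrac12Y^2(p^2+s_B)\right]\rho^2,\\
\tilde q_B^2/m_B^2&=\alpha_B^2-2Y(p\alpha_B^2+\eta)\rho .
\end{align}
\end{subequations}
We evaluate the precession due to Eq.~\eqref{lin} in Appendix~\ref{app:lin}. Adding the Thomas term $1-\gamma_A$, which is the case $n=0$, we obtain
\begin{equation}\label{max}
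\psi_{\rm max}=1-\gamma_A+\frac{2\tilde m_B}{r}\gamma_A\gamma_B\sqrt{1+w}\left(1-\gamma_A^2vv_A+\frac98wv^2\right)-\frac{\tilde q_B^2}{2r^2}\left(1-w-\frac{v_A^2}2\right)-\frac{2q_Aq_B}{r^2}vv_A .
\end{equation}

\subsection{Structure of the remaining diagrams}

Two classes remain: $n=2$ with no scalar line, and $n=3$ with at most one. Diagrams without a source on body $B$ are scaleless and vanish.

The first class is independent of the sensitivities. Its contribution to the precession per unit proper time is Lorentz invariant and odd under time reversal. Through three time derivatives, dimensional analysis allows $m_B^2$ or $m_Am_B$ times
\begin{equation}
V/r^3,\qquad V^3/r^3,\qquad Va_a/r^2,\qquad b_a/r .
\end{equation}
Here $V=v/(1+w)$ is the relative speed, while $a_a\simeq\Omega v_a$ and $b_a\simeq\Omega^2v_a$ are the magnitudes of the acceleration of body $a$ and of its time derivative. Dividing by $\gamma_A\Omega$, the first structure gives
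\begin{equation}\label{c12}
\frac{c_1m_B^2+c_2m_Am_B}{r^2}\left(1-w-\frac{v_A^2}2\right),
\end{equation}
with numerical constants $c_1$ and $c_2$. The other structures give $m_B^2/r^2$ or $m_Am_B/r^2$ times a linear combination of $vv_A$ and $vv_B$. On the actual orbit, $vv_A\simeq KX\rho$ and $vv_B\simeq KY\rho$.

The second class is needed only at first order in the velocities, where it is proportional to $V$. Its single scalar line, if present, yields one of $\alpha_A\alpha_B$, $\alpha_A^2$ or $\alpha_B^2$.

We conclude that, on the actual orbit, $\psi$ is the sum of Eqs.~\eqref{max} and~\eqref{c12} and of
\begin{equation}\label{rem}
X\left(R_0X^2+R_1XY+R_2Y^2\right)\rho^3,
\end{equation}
where the $R_i$ are independent of the masses and are \emph{affine functions of $K$, $K_A$ and $K_B$}. They could a priori contain poles and accompanying logarithms, but the conditions that fix them below contain none.

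We now insert the 2PN orbit~\eqref{orbit} and write $\psi=\psi_1\rho+\psi_2\rho^2+\psi_3\rho^3$. The factor multiplying $2\tilde m_B/r$ in Eq.~\eqref{max} becomes $1+U_1v^2+U_2v^4$, with
\begin{equation}
U_1=\tfrac12(1-\nu)-X,\qquad U_2=\tfrac18(3-\nu+3\nu^2)-\tfrac12X(1-\nu)-X^3 .
\end{equation}
At order $\rho^2$, Eqs.~\eqref{psiX1} and~\eqref{psiX0} require $c_1=-1/2$ and $c_2=0$. Then
\begin{equation}\label{psi12}
\frac{\psi_1}X=2-\frac{KX}2,\qquad
\frac{\psi_2}X=2Y+K(X^2-1)+K^2\left(\frac X2-\frac{X^2}2+\frac{X^3}8\right)+\frac X2(\bar s-K_B).
\end{equation}
At order $\rho^3$, Eqs.~\eqref{max} and~\eqref{c12} give
\begin{align}
&-\tfrac12X^2V_3-XK\delta_2-\tfrac34X^4KV_2-\tfrac5{16}X^6K^3+\nu X(p\alpha_B^2+\eta-2pK)+\tfrac12X^2KK_B\left(\nu+\tfrac12X^2\right)\nonumber\\
&+2X\left[U_1(V_2-pYK)+U_2K^2+\tfrac12\nu pK+\nu(p^2+s_A)+\tfrac12Y^2(p^2+s_B)\right].
\end{align}
We substitute $p=K-1$ and $\alpha_B^2=K_B-1$, and absorb terms of the form~\eqref{rem} into the $R_i$. This yields
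\begin{align}\label{psi3}
\frac{\psi_3}X={}&K^3\left(\frac X2-\frac{17X^2}8+\frac{11X^3}8+\frac{X^4}4-\frac{X^5}{16}\right)+K^2\left(-\frac14+\frac{7X}4-2X^2+X^3-\frac{X^4}4\right)-KX^3\nonumber\\
&+KK_B\left(X-\frac{X^2}2-\frac{3X^3}4\right)-\frac12KK_AXY^2+Ks_A\left(\frac{3X^3}2-\frac{7X^2}4\right)-\frac12Ks_B\,\nu(1+X)\nonumber\\
&+\nu(s_A+\bar s+\eta)-\frac12X\lambda+R_0X^2+R_1XY+R_2Y^2 .
\end{align}
The probe limits~\eqref{psiX1} and~\eqref{psiX0} are reproduced if and only if
\begin{equation}\label{R02}
R_0=K+K_B,\qquad R_2=K+\tfrac25(4+K_A).
\end{equation}
They leave $R_1$ undetermined.

\subsection{Force-free binaries}\label{sec:free}

Since $R_1$ is affine, we can determine it at special values of the sensitivities, whether or not real bodies attain them. We choose $m_a(\varphi)=m_ae^{\alpha_a(\varphi-\varphi_0)}$ with $\alpha_A\alpha_B=-1$, so that $K=0$. By Eq.~\eqref{psi3}, $R_1$ is then the coefficient of $m_Am_B^2/r^3$ in $\psi$.

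Write $ds^2=-e^{2\Phi}(dt-N_idx^i)^2+e^{-2\Phi}\gamma_{ij}dx^idx^j$. In a static configuration, $\Phi$ and $\varphi$ obey Poisson equations in the metric $\gamma_{ij}$, with source strengths $m_a(\varphi)e^\Phi$ and $\alpha_am_a(\varphi)e^\Phi$, and
\begin{equation}\label{ricci}
R_{ij}[\gamma]=2\left(\partial_i\Phi\,\partial_j\Phi+\partial_i\varphi\,\partial_j\varphi\right).
\end{equation}
For $K=0$ the solution is $\Phi=-\sum_am_a\mathcal U_a$ and $\varphi=\varphi_0-\sum_aq_a\mathcal U_a$, where $\mathcal U_a$ is the Green function of $\gamma_{ij}$ centered on body $a$. Indeed, neither body alters the source strength of the other, and the cross term in Eq.~\eqref{ricci} cancels. There is no force at any separation.

At linear order in $m_A$, the metric $\gamma_{ij}$ is thus that of body $B$ alone. In isotropic coordinates, with $R_a=|\bm x-\bm y_a|$,
\begin{equation}\label{iso}
\gamma_{ij}=\Lambda^2\delta_{ij},\qquad\Lambda=1-\frac{K_Bm_B^2}{4R_B^2}.
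\end{equation}
The isotropic and harmonic separations differ at relative order $m_B^2/r^2$, which does not affect the coefficient we seek.

A slow rigid rotation of this configuration solves the equations of motion up to $\mathcal O(\Omega^2)$. To first order the precession depends only on the relative velocity, so we keep $B$ at rest at the origin. Body $A$ is at $r\bm e_x$, with velocity $\bm v=v\bm e_y$. Applying Eq.~\eqref{killing} in the optical metric, the part of $\psi$ linear in $m_A$ is, to the order needed,
\begin{equation}\label{dpsi}
\delta\psi=\left[-2m_Ar\,\partial_x\mathcal U_A-\frac{\mathcal H_z}{2\Omega}\right]_{\bm y_A},\qquad \bm{\mathcal H}=e^{4\Phi}\,{\rm curl}_\gamma\bm N .
\end{equation}
In the $0i$ Einstein equation, the combination $\dot\Phi\nabla\Phi+\dot\varphi\nabla\varphi$ is proportional to $K$ at this order, and $\dot\gamma_{ij}=0$. What is left is a problem in magnetostatics,
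\begin{equation}
{\rm curl}_\gamma\bm{\mathcal H}=4m_A\left(\nabla\dot{\mathcal U}_A-4\pi\bm v\,\delta_A/\sqrt\gamma\right),\qquad {\rm div}_\gamma\left(e^{4m_B\mathcal U_B}\bm{\mathcal H}\right)=0 .
\end{equation}

At order $m_Am_B^2$, only two propagators end on each body, counting the gyroscope. No logarithmic divergence can then occur, and we may work in three dimensions with analytically continued integrals. We need only
\begin{equation}
J_k(\bm y_A)=\int\frac{d^3x}{R_A^4R_B^k},\qquad J_1=-\frac{2\pi}{r^2},\qquad J_2=0 .
\end{equation}
These values follow from $R_A^{-4}=\frac12\Delta R_A^{-2}$ and $\int d^3x\,R_A^{-2}R_B^{-2}=\pi^3/r$.

The regular part of $\mathcal U_A$ at $\bm y_A$ is $-(4\pi)^{-1}\int d^3x\,(\Lambda-1)R_A^{-4}\propto J_2$. By symmetry of the Green function, its gradient is half the gradient of this expression. The first term of Eq.~\eqref{dpsi} therefore vanishes.

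Next, decompose the one-form $\bm{\mathcal H}=4m_A(\bm{\mathcal H}_0+\bm{\mathcal H}_1+\nabla\Upsilon)$, where $\bm{\mathcal H}_0=\bm v\times\nabla R_A^{-1}$ is the flat-space solution. The field $\bm{\mathcal H}_1$ is the Biot-Savart integral of $(\Lambda-1)\nabla\partial_tR_A^{-1}$. Its value at $\bm y_A$ is proportional to $\bm v\times\nabla J_2=0$. With $Q^2=\Lambda e^{4m_B\mathcal U_B}$, the divergence equation becomes
\begin{equation}
\Delta(Q\Upsilon)=-2\bm{\mathcal H}_0\cdot\nabla Q+\Upsilon\Delta Q,\qquad 2Q=2+\frac{4m_B}{R_B}+\left(4-\frac{K_B}4\right)\frac{m_B^2}{R_B^2}+\cdots .
\end{equation}
The term $\Upsilon\Delta Q$ is $\mathcal O(m_B^3)$, because $\Upsilon=\mathcal O(m_B)$ is odd in $z$ and so removes the delta function in $\Delta Q$. We have $\bm{\mathcal H}_0\cdot\nabla R_B^{-k}=kvrz/(R_A^3R_B^{k+2})$. A term $R_B^{-k}$ in $2Q$ thus contributes to $\partial_z(Q\Upsilon)$ at $\bm y_A$ the amount
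\begin{equation}
\frac{kvr}{4\pi}\int\frac{z^2\,d^3x}{R_A^6R_B^{k+2}}=\frac{vr}{16\pi}\int d^3x\,\partial_zR_A^{-4}\,\partial_zR_B^{-k}=-\frac{vr}{16\pi}\partial_z^2J_k .
\end{equation}
This equals $-v/(4r^3)$ for $k=1$ and zero for $k=2$. Dividing by $Q(\bm y_A)$, we find
\begin{equation}\label{free}
\delta\psi=\frac{2m_Am_B}{r^2}-\frac{4m_Am_B^2}{r^3}.
\end{equation}

Hence $R_1=-4$ whenever $\alpha_A=-1/\alpha_B$. The functions $1$, $\alpha_B^2$ and $\alpha_B^{-2}$ are linearly independent, so $R_1$ does not depend on $K_A$ or $K_B$, and $R_1+4$ is a multiple of $K$. Finally, Eq.~\eqref{psi3} reproduces the GR result~\eqref{psiGR} for $(R_0,R_1,R_2)=(2,1,3)$. Therefore
\begin{equation}\label{R1}
R_1=5K-4 ,
\end{equation}
which completes $\psi$ through NNLO.

\section{Spin precession on unbound orbits}\label{sec:scat}

On an unbound orbit, $\gamma$ is the relative Lorentz factor at infinity. We set $\varepsilon=\gamma^2-1$. The impact parameter $b$ satisfies $M/b=\sqrt\varepsilon/(hj)$.

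In either probe limit, let $\bar\rho=\rho+\mathcal O(\rho^3)$ be $M$ over the isotropic radius, and let $\Lambda$ be the factor~\eqref{iso} of the central body. The orbit obeys
\begin{equation}\label{hyp}
j^2\left[(d\bar\rho/d\phi)^2+\bar\rho^2\right]=(\gamma^2-\mathfrak m^2)e^{-4\Phi}\Lambda^2=\varepsilon+W_1\bar\rho+W_2\bar\rho^2+\cdots,
\end{equation}
with
\begin{equation}
W_1=2K+4\varepsilon,\qquad W_2=8K-2K^2-\bar s+\left(8-\tfrac12\bar K\right)\varepsilon .
\end{equation}
Thus $\bar\rho=(\sqrt\varepsilon/j)\cos\phi+W_1/(2j^2)+\cdots$, and a rate $F_1\rho+F_2\rho^2$ integrates to
\begin{equation}\label{int}
\Theta=\frac{2\sqrt\varepsilon}{j}F_1+\frac{\pi}{2j^2}\left(W_1F_1+\varepsilon F_2\right)+\mathcal O(j^{-3}).
\end{equation}

For general masses, fix the sensitivities and the incoming velocities. The iteration of the field equations then makes the order $1/b^n$ of the motion a homogeneous polynomial of degree $n$ in the masses. In particular, the impulse is $m_Am_B/b$ times a function whose $1/b$ term is linear in the masses, and hence fixed by the probe limits. The scattering angle is therefore
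\begin{equation}
\chi=\frac{W_1}{\sqrt\varepsilon\,j}+\frac{\pi W_2}{2hj^2}+\mathcal O(j^{-3}).
\end{equation}

Now decompose the Fermi-Walker transport along body $A$ into a rotation by an angle $\vartheta$ in its incoming rest frame, followed by the pure boost to its outgoing rest frame. This makes no reference to the center of mass, so $\vartheta$ is polynomial in the masses too. It vanishes with $m_B$, so that
\begin{equation}
\vartheta=\frac{m_B}{b}\theta_0(\gamma)+\frac{m_B}{b^2}\left[m_A\theta_A(\gamma)+m_B\theta_B(\gamma)\right]+\cdots .
\end{equation}
The canonical spin is instead referred to the center-of-mass frame by pure boosts~\cite{BDhol}. The two angles differ by a Wigner rotation, $\Theta=\vartheta-(E_A/m_A-1)\chi+\mathcal O(\chi^3)$. Here $E_A/m_A=(Y+X\gamma)/h$, or equivalently
\begin{equation}
\frac{E_A}{m_A}-1=X\gamma\varepsilon\,\Xi,\qquad\Xi=\frac{X}{\gamma h(h+Y+X\gamma)} .
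\end{equation}
Inserting the rates~\eqref{gyro} and~\eqref{drag} in Eq.~\eqref{int} fixes the three functions:
\begin{equation}
\theta_0=4\gamma,\qquad\theta_A=\frac{\pi\gamma}{\varepsilon}(W_1+\varepsilon),\qquad\theta_B=\frac{\pi\gamma}{2\varepsilon}\left(2W_1-K^2-\tfrac12K_B\varepsilon\right).
\end{equation}
For any mass ratio and velocity we obtain
\begin{subequations}\label{P}
\begin{gather}
\Theta=X\gamma\left[\frac{2\sqrt\varepsilon}{j}P_1+\frac{\pi}{2j^2}P_2\right]+\mathcal O(j^{-3}),\\
P_1=\frac2h-\frac{\Xi W_1}2,\qquad P_2=\frac{2W_1-XK^2+\left(2Y-\frac12XK_B\right)\varepsilon}{h^2}-\frac{\varepsilon\,\Xi W_2}{h}.
\end{gather}
\end{subequations}

\section{Results}\label{sec:res}

\subsection{Matching to the EOB Hamiltonian}

By Eq.~\eqref{H0}, the variable $\bar\rho=u+(2-K)u^2$ obeys Eq.~\eqref{hyp} through the term $W_1$, for any mass ratio. Integrating Eq.~\eqref{rate} along this orbit gives, up to $\mathcal O(\varepsilon^3)$,
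\begin{subequations}\label{match}
\begin{align}
P_1&=g_{00}+\tfrac23g_{10}\varepsilon+\tfrac8{15}g_{20}\varepsilon^2,\\
P_2&=W_1\left(g_{00}+\tfrac32g_{10}\varepsilon+\tfrac{15}8g_{20}\varepsilon^2\right)+\left[g_{01}+(3K-2)g_{00}\right]\varepsilon+\tfrac34\left[g_{11}+(5K-6)g_{10}\right]\varepsilon^2 .
\end{align}
\end{subequations}
We compare these with Eqs.~\eqref{P}, using
\begin{subequations}
\begin{align}
1/h&=1-\tfrac12\nu\varepsilon+\tfrac18(\nu+3\nu^2)\varepsilon^2+\cdots,\\
\Xi&=\tfrac12X-\tfrac18(2X+4X^2-3X^3)\varepsilon+\tfrac1{16}(3X+6X^2+3X^3-12X^4+5X^5)\varepsilon^2+\cdots .
\end{align}
\end{subequations}
This determines every coefficient except $g_{02}$.

On circular orbits, Eq.~\eqref{H0} gives $\gamma^2=A^2/(A+uA'/2)=1-Ku+K^2u^2+\cdots$ and $(M\Omega h)^2=-u^3A'/2$. Equating this frequency with that of Eq.~\eqref{orbit} relates the two radii:
\begin{equation}\label{rhou}
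\rho=u+(2-K)u^2+\left[6-(6+8\nu)K+\left(\tfrac32+2\nu\right)K^2-\tfrac12\bar K+\tfrac12(1+\nu)\bar s+\tfrac14\nu s_+\right]u^3 .
\end{equation}
Equation~\eqref{rate} then becomes
\begin{equation}\label{circ}
g_A=\frac{\psi}{Xu}\left[1-\frac32Ku+\left(\frac{23}8K^2-4K+\bar s\right)u^2\right]\quad\text{at}\quad j^2u^2=Ku+(4K-K^2-\bar s)u^2 .
\end{equation}
With Eqs.~\eqref{psi12}, \eqref{psi3}, \eqref{R02} and~\eqref{R1}, its order $u^2$ determines $g_{02}$.

\subsection{The gyro-gravitomagnetic factors}

The conservative dynamics linear in the spins is described through 3.5PN order by Eqs.~\eqref{Hso} and~\eqref{gauge}, with
\begin{subequations}\label{main}
\begin{align}
g_{00}={}&2-\frac{KX}2,\\
g_{10}={}&-3X+\frac{3X^2}2+\frac{3K}{16}\left(2X+4X^2-3X^3\right),\\
g_{01}={}&6-2X-K\left(6-2X+\frac{X^2}2\right)+\frac{K^2}{16}\left(22X-20X^2+11X^3\right)+\frac X2(\bar s-K_B),\\
g_{20}={}&\frac{45}{32}\left(X+2X^2-3X^3+X^4\right)-\frac{15K}{128}\left(3X+6X^2+3X^3-12X^4+5X^5\right),\\
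g_{11}={}&-\frac{38X}3+13X^2-\frac{8X^3}3+\frac{K}{96}\left(1077X-1062X^2+469X^3-163X^4\right)\nonumber\\
&-\frac{K^2}{384}\left(301X+986X^2-2011X^3+1676X^4-613X^5\right)\nonumber\\
&+\frac X3\left(2\nu K_B+\bar K\right)-\frac{\bar s}{6}\left(2X+6X^2-5X^3\right),\\
g_{02}={}&\frac{108-76X+28X^2}5-\frac K3\left(108-47X+6X^2-5X^3\right)\nonumber\\
&+\frac{K^2}{24}\left(360-69X-18X^2-22X^3+X^4\right)-\frac{K^3}{96}\left(257X-254X^2+337X^3-308X^4+103X^5\right)\nonumber\\
&+K_BX\left[X-3+\frac K{12}\left(33-15X-X^2\right)\right]-K_AY\left[\frac{3+2X}5+\frac{KX}{12}(7-6X)\right]\nonumber\\
&+\bar s\left[3+X-\frac{X^2}2-\frac K{48}\left(86X-72X^2+55X^3\right)\right]+s_A\left[\frac{3\nu}2-\frac{KX^2}8(15-13X)\right]\nonumber\\
&+\nu s_B\left[\frac12-\frac K8(4+5X)\right]+\nu\eta-\frac{X\lambda}2 .
\end{align}
\end{subequations}
The factor $g_B$ follows from $A\leftrightarrow B$. This exchanges $X$ and $Y$, sends $\eta$ to $p\beta_A$, and leaves $K$, $\bar K$, $\bar s$ and $\lambda$ unchanged. The last three coefficients are the NNLO terms.

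The calculation is overdetermined, and it passes the following checks.
\begin{enumerate}
\item We took one number from the GR polynomial~\eqref{psiGR}. Its other five coefficients are reproduced by Eqs.~\eqref{psi3} and~\eqref{R02}.
\item The probe limits could only adjust affine terms of $\psi_3$. The terms in $K^2$, $K^3$, $KK_B$, $Ks_A$ and $\lambda$ of Eqs.~\eqref{psiX1} and~\eqref{psiX0} agree with Eq.~\eqref{psi3} without adjustment.
\item The first term of Eq.~\eqref{free} agrees with Eq.~\eqref{psi12} at $K=0$.
\item The order $\varepsilon^0$ of $P_2$ and the orders $u^0$ and $u^1$ of Eq.~\eqref{circ} hold identically. The circular and unbound calculations thus agree through NLO for all masses and sensitivities.
\end{enumerate}
We have not made a term-by-term comparison with the NLO potential of Ref.~\cite{AZ}, which is expressed in different variables.

\subsection{Precession equations and binding energy}

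At linear order in the spins, and for any orbit, Eq.~\eqref{Hso} yields
\begin{equation}
\dot{\bm S}_a=\frac{u^3g_a}{hM^2m_a}\,\bm L\times\bm S_a,\qquad\dot{\bm L}=-\dot{\bm S}_A-\dot{\bm S}_B .
\end{equation}
On circular orbits, $\bm S_A$ precesses at the frequency $\psi\Omega$. The energy at fixed $L$ changes by $\psi\Omega S_A^\parallel$, where $S_A^\parallel$ is the component of the spin along $\bm L$. Keeping $\Omega$ fixed instead requires $\delta L=-S_A^\parallel\,d(\psi\Omega)/d\Omega$. The spin-orbit binding energy through 3.5PN order is therefore
\begin{equation}
E_{\rm SO}(\Omega)=-S_A^\parallel\,\Omega^2\frac{d\psi}{d\Omega}+(A\leftrightarrow B).
\end{equation}

\subsection{The example of dilatonic ESGB gravity}

For $f(\varphi)=e^{2\varphi}/4$ and $\varphi_0=0$, a slowly rotating BH has $\alpha_a=-\ell_{\rm GB}^2/(4m_a^2)+\mathcal O(\ell_{\rm GB}^4)$~\cite{JB,JPB}. The quantities $s_a$, $\eta$ and $\lambda$ are $\mathcal O(\ell_{\rm GB}^6)$ or smaller. We trade $\rho$ for $x=(KM\Omega)^{2/3}$ using Eq.~\eqref{orbit}, and find at order $\ell_{\rm GB}^4$
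\begin{align}
\psi-\psi_{\rm GR}(x)={}&-\alpha_A\alpha_BX\left[2x+\frac{19-18X+5X^2}{3}x^2+\frac{221-605X+534X^2-116X^3+5X^4}{12}x^3\right]\nonumber\\
&-\alpha_B^2X^2\left[\frac{x^2}2-\frac{X(2-11X)}{12}x^3\right]-\alpha_A^2XY^2\,\frac{4+5X}{15}\,x^3 ,
\end{align}
where $\psi_{\rm GR}(x)$ is the function~\eqref{bohe}. The term in $\alpha_A^2$ first appears at NNLO. It is the only one left when the companion has no scalar charge, as is the case for a neutron star at this order in $\ell_{\rm GB}$~\cite{JPB}. In a neutron star--BH binary, the leading correction to the precession of the BH spin is thus absent from an NLO treatment.

\section{Conclusions}\label{sec:concl}

We derived the conservative spin-orbit dynamics of ST and ESGB binaries through 3.5PN order, one order beyond Ref.~\cite{AZ}, and cast it in EOB form. The coefficients~\eqref{main} depend only on sensitivities that already enter the model of Ref.~\cite{JPB}. Substituting them for the GR factors brings the spin-orbit Hamiltonian of that model to the same PN order as its GR baseline.

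Our work is analytical and restricted to the conservative sector at linear order in the spins. A waveform model consistent in all spin effects also requires the spin corrections to the fluxes and modes, and an EOB form of the quadratic-in-spin terms of Ref.~\cite{AZ}. We have not assessed how the new terms affect observational bounds on $\ell_{\rm GB}$. At the next spin-orbit order, 4.5PN, the explicit Gauss-Bonnet vertex, the dipolar tail and the nonminimal worldline couplings will all have to be considered.

\appendix

\section{Published results used in the derivation}\label{app:in}

For nonspinning circular orbits in harmonic coordinates, the 2PN frequency is given by Eq.~(25a) of Ref.~\cite{Sennett}, and the positions in the center-of-mass frame by Eqs.~(3.6)--(3.7) of Ref.~\cite{Bernard}. With the dictionary in Appendix A of Ref.~\cite{JPB}, they read
\begin{subequations}\label{orbit}
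\begin{align}
v^2&=K\rho+V_2\rho^2+V_3\rho^3,\qquad r_A=\left(X+\delta_2\rho^2\right)r,\\
V_2&=(\nu-1)K^2-2K-\bar s,\\
V_3&=\left(1-\tfrac74\nu+\nu^2\right)K^3+14\nu K^2+K\left(4+\bar K-\nu K_+\right)+\left(2+2K-\tfrac52\nu K\right)\bar s+\tfrac32\nu Ks_++\lambda,\\
\delta_2&=\nu(Y-X)\left(4K-K^2-\tfrac12\bar s\right)+\tfrac12\nu^2(s_A-s_B).
\end{align}
\end{subequations}

The EOB potentials of Refs.~\cite{JD,JBBB}, reproduced in Ref.~\cite{JPB}, are $\bar D=1+4(K-1)u+\mathcal O(u^2)$ and $A=1-2Ku+A_2u^2+A_3u^3+\cdots$, with
\begin{subequations}
\begin{align}
A_2&=4K(K-1)+\bar s,\\
A_3&=-\tfrac13(25+10\nu)K^3+(20+4\nu)K^2-12K+\tfrac13K\left(\bar K+2\nu K_+\right)+(4-5K)\bar s-\tfrac32\nu Ks_+-\tfrac23\lambda .
\end{align}
\end{subequations}

In GR, with $m_-=Y-X$, the precession ratio is~\cite{Bohe}
\begin{align}\label{bohe}
\psi_{\rm GR}(x)={}&\left(\frac34+\frac\nu2-\frac34m_-\right)x+\left[\frac9{16}+\frac{5\nu}4-\frac{\nu^2}{24}+m_-\left(-\frac9{16}+\frac{5\nu}8\right)\right]x^2\nonumber\\
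&+\left[\frac{27}{32}+\frac{3\nu}{16}-\frac{105\nu^2}{32}-\frac{\nu^3}{48}+m_-\left(-\frac{27}{32}+\frac{39\nu}8-\frac{5\nu^2}{32}\right)\right]x^3 .
\end{align}
Substituting $x=\rho\left[1+(\nu/3-1)\rho+(1+49\nu/12+2\nu^2/9)\rho^2\right]$ gives
\begin{equation}\label{psiGR}
\psi_3^{\rm GR}=\frac{11}4X-\frac94X^2+\frac38X^3+\frac18X^4-\frac1{16}X^6 .
\end{equation}

\section{Precession in the linearized field}\label{app:lin}

\subsection{General formula}

Body $A$ follows an orbit of the Killing vector $k=\partial_t+\Omega\partial_\phi$. The corotating frame turns relative to a gyroscope at the vorticity of $k$, so that (cf. Ref.~\cite{BD14} for geodesic motion)
\begin{equation}\label{killing}
\Omega(1-\psi)=\frac{|k\wedge dk|}{2|k|}.
\end{equation}
This expression is conformally invariant, and gives $\psi=1-\gamma_A$ in flat spacetime.

At $t=0$, let $A$ be at $r_A\bm e_x$, and use the constant frame $e_0=\gamma_A(1,v_A\bm e_y)$, $e_1=(0,\bm e_x)$, $e_2=\gamma_A(v_A,\bm e_y)$. In flat spacetime $k=e_0/\gamma_A$ at the body, $\partial_1k_2=\gamma_A\Omega$ and $\partial_1k_0=a_A/\gamma_A$, where $a_A=\gamma_A^2\Omega v_A$. We vary $k_\mu$ by $h_{\mu\nu}k^\nu$. The terms in $h_{00}$, $h_{11}$ and $h_{22}$ cancel against the variations of $|k|$ and of the volume element, which leaves
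\begin{equation}\label{dlin}
\Omega\,\delta\psi=-\frac{\mathcal C+a_Ah_{02}}{2\gamma_A},\qquad\mathcal C=\partial_1h_{20}-\partial_2h_{10}.
\end{equation}
We apply this to each source in Eq.~\eqref{lin}. The mass of $A$ and the stress quadratic in $\varphi_A$ give scaleless integrals, which vanish.

\subsection{Mass of body $B$}

Body $B$ is at $-r_B(\cos\theta,\sin\theta,0)$ at time $t'=\theta/\Omega$. Its squared interval to the field point is $\sigma=(v^2-\xi)/\Omega^2$, with $\xi=\theta^2+2w(1-\cos\theta)$. From $h_{\mu\nu}=4\tilde m_B\int d\tau\,u_\mu u_\nu\delta(\sigma)$ we obtain
\begin{subequations}
\begin{align}
\mathcal C&=8\tilde m_B\gamma_A^2\gamma_B\Omega^2\,\frac{d}{d\xi}\left[(1+w\cos\theta)\left(v^2-2w(1-\cos\theta)+w\theta\sin\theta\right)2\frac{d\theta}{d\xi}\right]_{\xi=v^2},\\
h_{02}&=4\tilde m_B\gamma_A^2\gamma_B\Omega\left[(1+w\cos\theta)(v_A+v_B\cos\theta)\,2\frac{d\theta}{d\xi}\right]_{\xi=v^2}.
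\end{align}
\end{subequations}
To relative order $v^4$, $2\,d\theta/d\xi=[(1+w)\xi]^{-1/2}(1+w\xi/8)$, and the first bracket equals $\sqrt{(1+w)/\xi}\,[v^2(1-3w\xi/8)-w\xi^2/12]$. Therefore
\begin{equation}
\mathcal C=-\frac{4\tilde m_B\Omega}r\gamma_A^2\gamma_B\sqrt{1+w}\left(1+\frac58wv^2\right),\qquad h_{02}=4\tilde m_B\Omega\gamma_A^2\gamma_B\sqrt{1+w}\left(1-\frac{vv_B}2\right).
\end{equation}
Equation~\eqref{dlin} gives the $\tilde m_B$ term of Eq.~\eqref{max}.

\subsection{Scalar stress quadratic in $\varphi_B$}

In the frame where a body is momentarily at rest at the origin, its trajectory is $\bm y=\bm at^2/2+\bm bt^3/6$. Through three time derivatives only terms linear in $\bm y$ are needed. With $\bm x=R\bm n$,
\begin{equation}\label{phia}
\varphi_a=-\tilde q_a\left(\frac1R+\frac{\bm y\cdot\bm n}{R^2}-\frac12\ddot{\bm y}\cdot\bm n\right).
\end{equation}

We use this frame for $B$, and omit a factor $\tilde q_B^2$. The static solution is $h^{(0)}_{ij}=(n_in_j-\delta_{ij})/R^2$. The motion adds $-\bm y\cdot\nabla h^{(0)}_{ij}+h^{(1)}_{ij}$ to $h_{ij}$, gives $h_{ti}=-\dot y^jh^{(0)}_{ij}+h^{(1)}_{ti}$, and leaves $h_{tt}=0$. Equation~\eqref{lin} requires
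\begin{equation}
\Delta h^{(1)}_{ij}=\frac{(8n_in_j-2\delta_{ij})\,\bm a\cdot\bm n-6a_{(i}n_{j)}}{R^3},\qquad\Delta h^{(1)}_{ti}=-\frac{(3n_in_j-\delta_{ij})b_j}{R^2},
\end{equation}
whose solutions are
\begin{equation}
h^{(1)}_{ij}=\frac{(\delta_{ij}-2n_in_j)\,\bm a\cdot\bm n+5a_{(i}n_{j)}}{3R},\qquad h^{(1)}_{ti}=\frac16(3n_in_j-\delta_{ij})b_j .
\end{equation}
Here $\bm a=\Omega v_B\bm e_x$ and $\bm b=\Omega^2v_B\bm e_y$, while body $A$ is at $r\bm e_x$ with velocity $V\bm e_y$. Projecting on its frame,
\begin{equation}
\mathcal C=\frac{V}{(1-V^2)r^3}-\frac{V\Omega v_B}{2r^2}-\frac{\Omega^2v_B}{2r},\qquad h_{02}=-\frac V{r^2}.
\end{equation}
Thus $\mathcal C+a_Ah_{02}=\Omega(1-w)/r^2$, which gives the $\tilde q_B^2$ term of Eq.~\eqref{max}.

\subsection{Mixed scalar stress}

We now use the rest frame of $A$, where $\bm a=-a_A\bm e_x$ and $\bm b=-\Omega a_A\bm e_y$. Let $\bm J=\dot\varphi_A\nabla\varphi_B+\dot\varphi_B\nabla\varphi_A$. Expanding the time-symmetric propagator,
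\begin{equation}
\mathcal C=\frac1\pi\int d^3x\left[\bm n\times\left(\frac{\bm J}{R^2}-\frac{\ddot{\bm J}}2\right)\right]_z,\qquad h_{02}=\frac1\pi\int d^3x\,\frac{J_y}R=\frac{q_A}\pi\int d^3x\,\dot\varphi_B\frac{n_y}{R^3}.
\end{equation}
We insert Eq.~\eqref{phia} and integrate by parts. The first term of $\bm J$ contributes $-(q_A/\pi)\int d^3x\,(\varphi_B\,\bm n\times\bm b+\dot\varphi_B\,\bm n\times\bm a)_z/R^3$ to $\mathcal C$. The second term cancels the part containing $\bm a$.

In what remains we may take $\varphi_B=-q_B/|\bm x-\bm y_B|$, with $\bm y_B=-r\bm e_x$ and $\dot{\bm y}_B=-v\bm e_y$. Using $\int d^3x\,\bm n/(R^3|\bm x-\bm y|)=2\pi\bm y/y^2$, we find
\begin{equation}
\mathcal C=a_Ah_{02}=\frac{2q_Aq_B\,\Omega a_A}{r}.
\end{equation}
This gives the last term of Eq.~\eqref{max}.

\end{document}
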